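\documentclass[a4paper,USenglish]{article}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{url,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Flip}{\textsc{$\pi$-Flip to $\G$}}
\newcommand{\Comp}{\textsc{Compression}}
\newcommand{\FOdp}{\textbf{FO+dp}}
\newcommand{\CMSO}{\textbf{CMSO}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{Repeated partial complementation\\ to minor-closed classes and to circle graphs}
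\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial complementation replaces an induced subgraph by its complement. Fomin, Golovach, Str{\o}mme and Thilikos asked how fast one can recognize the class $\G^{(k)}$ of graphs that $k$ partial complementations can turn into a member of $\G$, and what happens when Seidel switches are allowed too. We show that for every minor-closed class $\G$ the problem is fixed-parameter tractable in $k$. We also show that it is solvable in polynomial time for every fixed $k$ when $\G$ is the class of circle graphs, permutation graphs or unit interval graphs. Both results extend to Seidel switches and to arbitrary low-rank perturbations. In contrast, recognizing $\G^{(2)}$ is NP-complete for classes that exclude a topological minor.
\end{abstract}

\section{Introduction}

Once a graph class $\G$ can be recognized efficiently, one wants to recognize the graphs that are a few modifications away from it. The model result is due to Robertson and Seymour~\cite{GM13,GM20}: if $\G$ is minor-closed, then the graphs that are $k$ vertex deletions away from $\G$ can be recognized in cubic time for every $k$. Much less is known about operations that change the adjacencies inside a whole set of vertices at once. Such operations take over the role of vertex deletion in the structure theory of dense graphs. For example, Geelen's structure conjecture for vertex-minors has low-rank perturbations of circle graphs as its basic pieces~\cite{McCarty21}.

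The simplest operation of this kind is the \emph{partial complementation} of Kami\'nski, Lozin and Milani\v{c}~\cite{KLM}. For $S\subseteq V(G)$, the graph $G\oplus S$ arises from $G$ by changing the adjacency of every pair of distinct vertices of $S$. We write $\G^{(k)}$ for the class of graphs $G$ such that $G\oplus S_1\oplus\dots\oplus S_k\in\G$ for some sets $S_1,\dots,S_k$. Fomin, Golovach, Str{\o}mme and Thilikos~\cite{FGST} showed that $\G^{(1)}$ can be recognized in polynomial time when $\G$ is a polynomially recognizable class of triangle-free or of $d$-degenerate graphs, and when $\G$ is $\textbf{MSO}_1$-definable and has bounded clique-width. They closed by asking about $\G^{(k)}$, and about combining the operation with the \emph{Seidel switch}, which changes all adjacencies between a set and its complement.

Most later work concerns one complementation~\cite{AGPSSS,APSS,APS,KPS} or one switch~\cite{ACPS}. For several operations, Buchanan, Purcell and Rombach~\cite{BPR} related the case of edgeless graphs to minimum rank, and Bourneuf et al.~\cite{BCKMST} studied low-rank perturbations that leave small components. The closest result on sparse classes is due to Gajarsk\'y and Kr\'al'~\cite{GK}. Given a graph obtained from a $d$-degenerate graph by $k$ complementations, they recover the original up to the edges at boundedly many vertices. This does not decide membership in $\G^{(k)}$, since already for $k=2$ there can be exponentially many candidates for those edges. We know of no earlier polynomial-time algorithm for planar graphs with $k=2$, or for circle graphs with $k=1$.

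We treat all these operations together. A \emph{pattern} $\pi=(\Lambda,\beta)$ consists of a finite set $\Lambda$ and a symmetric function $\beta\colon\Lambda\times\Lambda\to\F$. For a labeling $\ell\colon V(G)\to\Lambda$, the graph $G\oplus\ell$ arises from $G$ by changing the adjacency of distinct vertices $u,v$ exactly when $\beta(\ell(u),\ell(v))=1$.

\defproblem{\Flip}{A simple graph $G$ with $n$ vertices.}{Is there a labeling $\ell\colon V(G)\to\Lambda$ with $G\oplus\ell\in\G$?}

For $\Lambda=\F^k$ with the standard inner product, this is the recognition of $\G^{(k)}$. One more coordinate, contributing $\lambda+\lambda'$ to $\beta$, allows Seidel switching. Letting $\beta$ range over the symmetric bilinear forms on $\F^k$ gives the \emph{rank-$k$ perturbations}, in which a symmetric matrix of rank at most $k$ over $\F$ is added to the adjacency matrix and the diagonal is ignored. We prove the following.

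\begin{itemize}
\item For every minor-closed class $\G$, \Flip{} is solvable in time $f(|\Lambda|)\cdot n^5$ (Theorem~\ref{thm:minor}). Thus recognizing $\G^{(k)}$ is fixed-parameter tractable for planar graphs, graphs of bounded genus and $K_h$-minor-free graphs. Note that $\G^{(1)}$ already contains all complete graphs in these cases.
\item For every pattern $\pi$, \Flip{} is solvable in polynomial time when $\G$ is a hereditary, $\CMSO_1$-definable and polynomially recognizable class of circle graphs (Theorem~\ref{thm:circle}). In particular, for every $k$ one can decide in polynomial time whether a graph is a rank-$k$ perturbation of a circle graph.
\item For every $t\ge10$, recognizing $\G^{(2)}$ is NP-complete when $\G$ is the class of graphs with no subdivision of $K_{t,t}$ (Theorem~\ref{thm:hard}). So, unless $\mathrm{P}=\mathrm{NP}$, minors cannot be replaced by topological minors in the first result, and the theorem of~\cite{FGST} on degenerate classes does not extend to two complementations.
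\end{itemize}

Both algorithms find a labeling when one exists. Both are nonconstructive in part: we have no computable bound on $f$, and for circle graphs we obtain a separate algorithm for each pattern, with an exponent that depends on the pattern.

The core of the second result is a rigidity theorem (Theorem~\ref{thm:rigid}). It says that a circle graph with a highly connected chord diagram has only polynomially many bounded-rank perturbations that are again circle graphs. Its proof uses Bouchet's description of circle graphs by $4$-regular graphs~\cite{Bouchet88}. Viewing a perturbation as a signature on that $4$-regular graph is an idea from the work of Geelen, McCarty and Wollan~\cite{McCarty21}. It is developed further by Barabash et al.~\cite{BGMMW}, who announce an algorithmic structure theorem for vertex-minors. That work aims at decomposing graphs with an excluded vertex-minor, whereas we decide exactly whether a prescribed kind of perturbation reaches a prescribed class.

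\section{Reduction to a compression problem}\label{sec:comp}

All target classes in this paper are hereditary and contain the graph with no vertices. Both algorithms use iterative compression~\cite{RSV}. Given $\pi=(\Lambda,\beta)$, define a pattern on $\Lambda_0=(\Lambda\times\F)\cup\{*\}$ by
\[
\beta_0\big((\lambda,c),(\lambda',c')\big)=\beta(\lambda,\lambda'),\qquad \beta_0\big((\lambda,c),*\big)=c,\qquad \beta_0(*,*)=0 .
\]

\defproblem{\Comp}{A graph $H$, a labeling $p\colon V(H)\to\Lambda_0$, and lists $L(v)\subseteq\Lambda$.}{Is there $\ell$ with $\ell(v)\in L(v)$ for all $v$ and $H\oplus p\oplus\ell\in\G$?}

We call such an $\ell$ a \emph{solution}. The \emph{type} of $v$ under $\ell$ is $(p(v),\ell(v))\in\Theta:=\Lambda_0\times\Lambda$. Define $b\colon\Theta\times\Theta\to\F$ as the sum of $\beta_0$ on the first coordinates and $\beta$ on the second. Then $H$ and $H\oplus p\oplus\ell$ differ on a pair exactly when $b$ has value $1$ on its types.

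Let $\G^+$ consist of the graphs obtained from a member of $\G$ by adding a new vertex with exactly one neighbor in each component.

\begin{lemma}\label{lem:comp}
\Flip{} can be solved, and a labeling found, with $\bigO(|\Lambda|n^2)$ queries to \Comp{} and $\bigO(n^3)$ further steps. Each query has $H\in\G^+$ and $|V(H)|\le n$.
\end{lemma}

\begin{proof}
Let $G_i$ be the subgraph induced by the first $i$ vertices $v_1,\dots,v_i$, and suppose we know $\ell_{i-1}$ with $G_{i-1}\oplus\ell_{i-1}\in\G$. Add $v_i$ to this graph so as to obtain $H\in\G^+$. Put $p(v_i)=*$. For every other vertex $u$ put $p(u)=(\ell_{i-1}(u),c)$, where $c=1$ if and only if $H$ and $G_i$ differ on $uv_i$. Then $H\oplus p=G_i$.

Make a query with all lists equal to $\Lambda$. If the answer is no, then $G$ is a no-instance, because $\G$ is hereditary. Otherwise shrink the lists to singletons one at a time, keeping the answer yes. This takes at most $|\Lambda|n$ queries and yields $\ell_i$.
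\end{proof}

A \emph{diagram} on $V$ is a word in which every element of $V$ occurs exactly twice. Its \emph{circle graph} has vertex set $V$, and two vertices are adjacent if their occurrences alternate. Shifting the word cyclically does not change this graph.

\begin{observation}\label{obs:plus}
The graphs in $\G^+$ are connected. If no graph in $\G$ has a $K_h$ minor, then no graph in $\G^+$ has a $K_{h+1}$ minor. If $\G$ consists of circle graphs, then so does $\G^+$.
\end{observation}

\noindent For the last claim, let the new vertex $v$ have neighbors $u_1,\dots,u_t$, and let $u_iA_iu_iB_i$ be a diagram of the component of $u_i$. Then
\[
v\,u_1\cdots u_t\,v\,(A_tu_tB_t)\cdots(A_1u_1B_1)
\]
is a diagram of the whole graph.

\section{Partial complementation to minor-closed classes}\label{sec:minor}

\begin{theorem}\label{thm:minor}
For every minor-closed class $\G$ there are a function $f$ and an algorithm that, given a pattern $\pi=(\Lambda,\beta)$ and an $n$-vertex graph, solves \Flip{} in time $f(|\Lambda|)\cdot n^5$.
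\end{theorem}

We may assume that $K_h\notin\G$ for some $h\ge3$. Membership in $\G$ can be tested in cubic time~\cite{GM13,GM20}.

A solution of \Comp{} can change linearly many edges, and there can be exponentially many solutions. We show that the existence of a solution can nevertheless be expressed without quantifying over sets. We use two known results. The logic \FOdp{} is first-order logic with a predicate for vertex-disjoint paths; see the appendix.

\begin{proposition}[\cite{SSSTV}; see also~\cite{GST}]\label{prop:dp}
For every $h$ there are a function $g$ and an algorithm that, given an \FOdp{} sentence $\varphi$ and a $K_h$-minor-free $n$-vertex graph with unary predicates, decides whether the graph satisfies $\varphi$ in time $g(\varphi)\cdot n^3$.
\end{proposition}

A \emph{colorful graph} $(B,\chi)$ assigns to each vertex a set $\chi(v)$ of colors. Its \emph{colorful minors} are obtained by deleting vertices and edges, removing colors from vertices, and contracting edges. A contracted edge receives the union of the color sets of its ends.

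\begin{proposition}[{\cite{PTW}, derived from~\cite{GM23}}]\label{prop:wqo}
For every finite set of colors, the colorful graphs are well-quasi-ordered by the colorful minor relation.
\end{proposition}

Let $J$ be a graph with vertex set $[a]=\{1,\dots,a\}$. A \emph{menu} is a family of subsets of $[a]$, and we use the menus as colors. A \emph{realization} of $(B,\chi)$ over $J$ is built from the disjoint union of $B$ and $J$ as follows: for every $v\in V(B)$ and every menu in $\chi(v)$, choose one set from the menu and join $v$ to all its elements. Let $\mathcal{Y}_J$ be the class of colorful graphs that have a realization over $J$ in $\G$.

\begin{lemma}\label{lem:closed}
The class $\mathcal{Y}_J$ is closed under colorful minors.
\end{lemma}

\begin{proof}
Take a realization in $\G$. After deleting a vertex, an edge or a color, keep the remaining choices. After contracting $uv$, use for each menu in $\chi(u)\cup\chi(v)$ a set that was chosen from it at $u$ or at $v$. In every case the new realization is a minor of the old one.
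\end{proof}

The next lemma is a standard Ramsey argument, in the spirit of~\cite{GK}. Choose $R$ such that every $2$-coloring of the edges of $K_{R,R}$ contains a monochromatic $K_{h+1,h+1}$.

\begin{lemma}\label{lem:rare}
Let $\ell$ be a solution of an instance $(H,p,L)$ with $H\in\G^+$. There is a set $\Sigma\subseteq\Theta$ such that $b$ vanishes on $\Sigma\times\Sigma$ and at most $2R|\Theta|$ vertices have a type outside $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of types that occur at least $2R$ times. Suppose $b(\theta,\theta')=1$ for some $\theta,\theta'\in\Sigma$, possibly equal. Take disjoint sets of $R$ vertices of types $\theta$ and $\theta'$. Each pair between them is an edge of exactly one of $H$ and $H\oplus p\oplus\ell$. So one of these graphs contains $K_{h+1,h+1}$, and hence a $K_{h+1}$ minor. This contradicts Observation~\ref{obs:plus} or the choice of $h$.
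\end{proof}

We view an instance $(H,p,L)$ as the graph $H$ with unary predicates that encode $p$ and $L$.

\begin{lemma}\label{lem:sentence}
Given $\pi$ and an integer $s$, one can compute an \FOdp{} sentence $\varphi_s$ with the following properties on instances with $H\in\G^+$.
\begin{enumerate}[a)]
\item Every yes-instance satisfies $\varphi_s$.
\item There is $s_0$, depending only on $\pi$ and $\G$, such that for $s\ge s_0$ every instance satisfying $\varphi_s$ is a yes-instance.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{sketch} consists of a set $\Sigma\subseteq\Theta$ with $b=0$ on $\Sigma\times\Sigma$, and types $\theta_1,\dots,\theta_a$ with $a\le2R|\Theta|$. Fix a sketch and distinct vertices $x_1,\dots,x_a$ with $\theta_i\in\{p(x_i)\}\times L(x_i)$. Put $X=\{x_1,\dots,x_a\}$. Consider the labelings $\ell$ that respect the lists, give each $x_i$ the type $\theta_i$, and give all other vertices types in $\Sigma$. By Lemma~\ref{lem:rare}, every solution is of this form for some sketch and some $x_1,\dots,x_a$.

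For all these labelings, $H\oplus p\oplus\ell$ agrees with $H$ outside $X$. On $X$ it induces a graph $J$ that depends only on $H[X]$ and the sketch; we identify $x_i$ with $i$. If $v\notin X$ has label $\lambda$, then its neighborhood in $X$ is
\[
N(v,\lambda)=\big\{i: A(v,x_i)+b\big((p(v),\lambda),\theta_i\big)=1\big\},
\]
where $A$ is the adjacency matrix of $H$ over $\F$. Let $\chi(v)$ consist of the single menu $\{N(v,\lambda):\lambda\in L(v),\ (p(v),\lambda)\in\Sigma\}$. The labels outside $X$ can be chosen independently, so the graphs $H\oplus p\oplus\ell$ are exactly the realizations of $(H-X,\chi)$ over $J$. Thus one of these labelings is a solution if and only if $(H-X,\chi)\in\mathcal{Y}_J$. Both $J$ and $\chi(v)$ are determined by quantifier-free formulas in $x_1,\dots,x_a,v$.

For a fixed colorful graph $O$, the statement that $O$ is a colorful minor of $(H-X,\chi)$ can be written in \FOdp{} with free variables $x_1,\dots,x_a$. Indeed, each branch set of a model of $O$ can be shrunk to a tree whose leaves witness edges or colors of $O$, or to a single vertex. Cut these trees into a bounded number of vertex-disjoint paths, so that every witness and every end of a cut edge is an end of a path. There are finitely many possible shapes. For each shape, quantify the ends of the paths and state the required edges and colors. Then apply the path predicate to these paths together with the one-vertex paths $x_1,\dots,x_a$.

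Let $\varphi_s$ say that, for some sketch and some $x_1,\dots,x_a$ as above, no colorful graph outside $\mathcal{Y}_J$ with at most $s$ vertices is a colorful minor of $(H-X,\chi)$. These colorful graphs can be listed by brute force. Lemma~\ref{lem:closed} gives a). By Proposition~\ref{prop:wqo}, each of the finitely many classes $\mathcal{Y}_J$ has finitely many minimal non-members, which gives b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
We do not know $s_0$, so we search for it in the manner of Fellows and Langston~\cite{FL}. For $s=1,2,\dots$, run the algorithm of Lemma~\ref{lem:comp}, answering each query by evaluating $\varphi_s$ with Proposition~\ref{prop:dp}. Check each labeling $\ell_i$ with the membership test for $\G$. If the check fails, or if some list cannot be shrunk, start again with $s+1$.

Because of the checks, every queried graph lies in $\G^+$ and has no $K_{h+1}$ minor. A negative answer to a query with full lists is correct by Lemma~\ref{lem:sentence}a), and a returned labeling has been verified. By Lemma~\ref{lem:sentence}b), there is no restart once $s\ge s_0$. Each run makes $\bigO(|\Lambda|n^2)$ queries of cubic cost.
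\end{proof}

For a fixed pattern, the quadratic algorithm of~\cite{GST} applied to $\varphi_{s_0}$ gives the running time $\bigO(n^4)$.

\section{Partial complementation to circle graphs}\label{sec:circle}

\begin{theorem}\label{thm:circle}
Let $\G$ be a hereditary class of circle graphs that is $\CMSO_1$-definable and recognizable in polynomial time. Then for every pattern $\pi$, \Flip{} is solvable in polynomial time.
\end{theorem}

The class of all circle graphs qualifies. It is definable by~\cite{Bouchet94,CO}, and it can be recognized, and a diagram found, in quadratic time~\cite{Spinrad}. Permutation graphs qualify, because they are the graphs that become circle graphs when a universal vertex is added. So do unit interval graphs, which are the chordal graphs with no induced claw, net or tent.

The \emph{tour graph} of a diagram $w_1\cdots w_{2n}$ on $V$ is the $4$-regular multigraph $F$ on $V$ with edges $e_i=w_iw_{i+1}$, indices modulo $2n$. If $v$ occurs in positions $i<j$, let $z_v=\{e_i,\dots,e_{j-1}\}$. For $X\subseteq V$, let $d(X)$ be the number of edges leaving $X$. We call $F$ \emph{$(q,c)$-unbreakable} if $d(X)\le c$ implies $|X|\le q$ or $|V\setminus X|\le q$.

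If the circle graph is connected, then $F$ is $4$-edge-connected. Indeed, $F$ is connected and all its cuts have even size, and a cut of size two would split the cyclic word into two intervals with no common letter.

\begin{theorem}\label{thm:rigid}
For every $r$ there is $c$, and for every $q$ there is then $N$, such that the following holds. Let $H$ be a connected circle graph on $V$ with a diagram whose tour graph $F$ is $(q,c)$-unbreakable. Let $M$ be a symmetric $V\times V$ matrix over $\F$ of rank at most $r$. Suppose that changing the adjacency of all distinct $u,v$ with $M(u,v)=1$ turns $H$ into a circle graph. Then every row of $M$ has the form
\[
\big(|z_v\cap T|\bmod 2\big)_{v\in V}
\]
for some set $T$ of at most $N$ edges of $F$.
\end{theorem}

We need some terminology. A subgraph is \emph{Eulerian} if all its degrees are even. We identify Eulerian subgraphs with their edge sets, which form the cycle space $Z(F)$. We also identify a closed trail with the connected Eulerian subgraph it traverses. A \emph{signature} is a map $\gamma\colon E(F)\to\F$. A subgraph is \emph{odd} or \emph{even} according to the sum of $\gamma$ over its edges, and it is \emph{balanced} if it contains no odd cycle.

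Two subgraphs \emph{touch} if they share a vertex. A \emph{touching family} is a family of pairwise edge-disjoint, pairwise touching closed trails. It is a \emph{touching partition} if it covers $E(F)$. Every nonempty touching family extends to a touching partition with the same number of members. Indeed, the uncovered edges form an Eulerian subgraph, and each of its components can be added to a member that it touches.

Each row of $M$ will define a signature. We first show that no touching partition has many odd members (Lemmas~\ref{lem:stars} and~\ref{lem:fewodd}). We then deduce that few edges meet all odd cycles (Lemmas~\ref{lem:split}, \ref{lem:fewunb} and~\ref{lem:hit}).

\paragraph{Few odd members.}
For a multigraph $\Gamma$, let $\Cut(\Gamma)$ be its cut space over $\F$. For a node $i$, let $\delta(i)$ be the set of non-loop edges at $i$. Put $m=2^r(24r+12)$.

\begin{lemma}\label{lem:stars}
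Let $\Gamma$ and $\Gamma'$ be multigraphs with the same edge set, such that every two nodes of $\Gamma$ are adjacent. Suppose that $W=\Cut(\Gamma)\cap\Cut(\Gamma')$ has codimension at most $r$ in both cut spaces. Then fewer than $m$ nodes $i$ of $\Gamma$ have $\delta(i)\notin\Cut(\Gamma')$.
\end{lemma}

\begin{proof}
Let $\rho(X)$ and $\rho'(X)$ be the ranks of an edge set $X$ in the two cycle matroids. They are the dimensions of the restrictions of the two cut spaces to $X$. Comparing both with the restriction of $W$ gives $|\rho(X)-\rho'(X)|\le r$.

Put $s=6r+1$ and suppose that the lemma fails. Then there is a set $I$ of $4s+8$ nodes whose sets $\delta(i)$ lie in one nonzero coset of $W$. None of these sets is a cut of $\Gamma'$, but the sum of any two is. So some cycle $f_1,\dots,f_k$ of $\Gamma'$ meets one of them in an odd number of edges, and therefore meets each of them in an odd number of edges.

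Let $I_t$ be the set of $i\in I$ for which $|\{f_1,\dots,f_t\}\cap\delta(i)|$ is odd. We have $I_0=\emptyset$ and $I_k=I$, and each step changes at most two elements. Choose $t$ with $|I_t|\in\{2s+3,2s+4\}$. Let $P_1$ and $P_2$ be the shortest initial segments of $f_1,\dots,f_t$ and of $f_{t+1},\dots,f_k$ that meet at least $s$ of the sets $\delta(i)$, $i\in I$. Each meets at most $s+1$ of them. Hence there are $i\in I_t$ and $j\in I\setminus I_t$ such that $P_1\cup P_2$ avoids $\delta(i)\cup\delta(j)$. The walk $f_1,\dots,f_t$ crosses the cut $\delta(i)+\delta(j)$ of $\Gamma'$ an odd number of times. So $P_1$ and $P_2$ lie on opposite sides of this cut.

Let $E_0$ be the edge set of $\Gamma-\{i,j\}$. It is disjoint from the cut, so it splits into the set $E_1$ on the side of $P_1$ and the set $E_2$ on the side of $P_2$. These sets share no node of $\Gamma'$, so
\[
\rho'(E_1)+\rho'(E_2)-\rho'(E_0)=0 .
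\]
In $\Gamma$, each of $E_1,E_2$ contains non-loop edges covering at least $s$ nodes, and so has rank at least $s/2$. Every two nodes of $\Gamma-\{i,j\}$ are adjacent, so one of $E_1,E_2$ connects all of them and has rank $\rho(E_0)$. Thus $\rho(E_1)+\rho(E_2)-\rho(E_0)\ge s/2>3r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fewodd}
Let $H$, $F$ and $M$ be as in Theorem~\ref{thm:rigid}, and let $\xi$ be a row of $M$. There is a signature $\gamma$ with $\gamma(z_v)=\xi_v$ for all $v$, under which every touching partition of $F$ has fewer than $m$ odd members.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $H$, and view $z\in Z(F)$ as a $0$--$1$ vector. For a vertex $v$ in positions $i<j$, put
\[
x_v(z)=z(e_{i-1})+z(e_i)=z(e_{j-1})+z(e_j),\qquad y_v(z)=z(e_i)+z(e_{j-1}).
\]
Summing the changes of $z$ along the word gives $y_v=\sum_{i<t<j}x_{w_t}=(Ax)_v$. Also, $x(z_v)$ is the unit vector at $v$. Hence the linear map $\Phi=(x,y)$ sends $Z(F)$ onto $\cL=\{(x,Ax):x\in\F^V\}$.

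The pair $\Phi_v(z)=(x_v,y_v)$ is zero exactly when $z$ contains all or none of the four half-edges at $v$. Otherwise $z$ divides the half-edges into two pairs. The three nonzero values of $\Phi_v$ correspond bijectively to the three such \emph{pairings}.

Let $A'$ be the adjacency matrix of the perturbed circle graph, and let $F'$ be the tour graph of one of its diagrams. Then $A'+D=A+M$, where $D$ is the diagonal part of $M$. Define $x',y'$ on $Z(F')$ as above, and put $\Phi'=(x',y'+Dx')$. The nonzero values of $\Phi'_v$ again correspond bijectively to the pairings at $v$ in $F'$. The image of $\Phi'$ is $\cL'=\{(x,(A+M)x):x\in\F^V\}$. So
\[
\cL\cap\cL'=\{(x,Ax):Mx=0\}
\]
has codimension at most $r$ in both $\cL$ and $\cL'$.

Choose a signature $\gamma$ that agrees on $Z(F)$ with the linear functional $z\mapsto\xi\cdot x(z)$. Then $\gamma(z_v)=\xi_v$, and $\Phi(z)\notin\cL'$ whenever $z$ is odd.

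Take a touching partition and an Euler tour of each member. The tours define a pairing at every vertex $v$, encoded by some nonzero $\tau_v\in\F^2$. Let $\Gamma$ be the multigraph whose nodes are the members, and in which each $v\in V$ is an edge joining the members that use the two pairs at $v$. Every two nodes of $\Gamma$ are adjacent. For $X\subseteq V$, let $\tau_X$ be the vector equal to $\tau_v$ at each $v\in X$ and zero elsewhere.

An element $z\in Z(F)$ has $\Phi_v(z)\in\{0,\tau_v\}$ for all $v$ if and only if it is a union of members. In that case $\Phi(z)=\tau_X$, where $X$ is the corresponding cut of $\Gamma$. Therefore $\Cut(\Gamma)=\{X:\tau_X\in\cL\}$. The same values $\tau_v$ encode pairings in $F'$, and following them partitions $E(F')$ into closed trails. This gives in the same way a multigraph $\Gamma'$ with edge set $V$ and $\Cut(\Gamma')=\{X:\tau_X\in\cL'\}$.

So $\Gamma$ and $\Gamma'$ satisfy the assumptions of Lemma~\ref{lem:stars}. If the member $i$ is odd, then $\tau_{\delta(i)}\notin\cL'$, that is, $\delta(i)\notin\Cut(\Gamma')$.
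\end{proof}

\paragraph{Few unbalanced members.}
The next lemma is a small relative of McCarty's theorem on decompositions into rooted odd circuits~\cite{McCarty24}. We give a direct proof.

\begin{lemma}\label{lem:split}
Let $B$ be a connected multigraph with a signature and with all degrees in $\{2,4\}$. Suppose that
\begin{enumerate}
\item[$(*)$] $d(X)\ge4$ for every nonempty set $X$ of vertices of degree four.
\end{enumerate}
If $B$ is even and unbalanced, then it can be partitioned into two odd closed trails, each containing a vertex that has degree two in $B$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices of degree four. As $B$ is even and unbalanced, it is not a cycle, so it has such a vertex $v$. By $(*)$ there is no loop at $v$. To \emph{split off} a pairing at $v$ means to delete $v$ and to replace each pair by one edge joining its other ends, signed by the sum of the two signs. A partition as required for the new multigraph gives one for $B$. So it suffices to find a pairing that keeps $(*)$ and leaves the multigraph connected and unbalanced.

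At most one pairing destroys $(*)$. Suppose that $X$ violates $(*)$ after a splitting. Applying $(*)$ in $B$ to $X$ and to $X\cup\{v\}$ shows that $d(X)=4$ and that exactly two edges join $v$ to $X$, namely the edges of one pair. If $X$ and $X'$ arise in this way from different pairings, then $v$ has an edge to each of $X\cap X'$, $X\setminus X'$ and $X'\setminus X$. This gives the contradiction
\[
8=d(X)+d(X')\ge d(X\setminus X')+d(X'\setminus X)+2\ge10 .
\]

Suppose that $B-v$ is connected. Then all three splittings are connected. The Eulerian subgraphs that survive a splitting are those containing both or neither edge of each pair. They form a hyperplane of $Z(B)$, and the three hyperplanes are distinct because any two edges at $v$ lie on a cycle. The signature is a nonzero functional on $Z(B)$, so it vanishes on at most one of them. Hence two splittings are unbalanced, and one of these keeps $(*)$.

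Otherwise $B$ is the union of two closed trails $B_1,B_2$ that share only $v$. By $(*)$, each contains a vertex of degree two of $B$. If both are odd, we are done. So both are even. The two pairings that match edges of $B_1$ with edges of $B_2$ give connected multigraphs. Let $O$ be an odd cycle, say in $B_1$. If $v\notin V(O)$, then $O$ survives both splittings. If $v\in V(O)$, then the odd Eulerian subgraph $O\cup B_2$ survives both. Again one of the two keeps $(*)$.
\end{proof}

\begin{lemma}\label{lem:fewunb}
Let $F$ be a $4$-edge-connected $4$-regular multigraph with a signature under which every touching partition has fewer than $m$ odd members. Then every touching family with more than $8m$ members has fewer than $4m$ unbalanced members.
\end{lemma}

\begin{proof}
Suppose not, and extend the family to a touching partition. Then at least $3m$ members $B_i$ are even and unbalanced; fix $3m$ of them. Each satisfies $(*)$, so Lemma~\ref{lem:split} partitions it into odd closed trails $B_i'$ and $B_i''$, each touching some other member. Name them so that $B_i'$ touches at least half of the other members, hence at least $4m$. Let $B_{\alpha(i)}$ be another member touched by $B_i''$.

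The graph with the edges $i\alpha(i)$ has at most one cycle in each component, so it is $3$-colorable. Hence we can select a set $I$ of $m$ indices with $\alpha(I)\cap I=\emptyset$. For $i\in I$, choose greedily distinct even members $B_{\sigma(i)}$ that are touched by $B_i'$ and have $\sigma(i)\notin I\cup\alpha(I)$. This is possible because fewer than $4m$ members are excluded at each step.

For every $i\in I$, remove $B_i$, add $B_i'$ to $B_{\sigma(i)}$, and add $B_i''$ to $B_{\alpha(i)}$. The result is a touching partition with $m$ odd members, a contradiction.
\end{proof}

\paragraph{Meeting all odd cycles.}
We use three known results. Walls are as in~\cite{CDKS}. We only need that the rows of a wall are disjoint paths, and that a wall of height $h$ has $h-1$ \emph{diagonal} vertices, which lie in distinct rows.

\begin{proposition}[Grid theorem for tangles~\cite{RST}]\label{prop:wall}
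For every $h$ there is $\eta\ge h$ such that a graph with a tangle of order $\eta$ contains a wall of height at least $h$, no row of which lies in the small side of a separation of order less than $h$.
\end{proposition}

\begin{proposition}[{\cite[1.5]{CDKS}}]\label{prop:imm}
For every graph $Q$ of maximum degree at most four there is $h$ with the following property. If a $4$-edge-connected multigraph contains a wall of height at least $h$, then one can map the vertices of $Q$ to distinct diagonal vertices, and the edges of $Q$ to edge-disjoint trails joining the images of their ends.
\end{proposition}

\noindent This is proved in~\cite{CDKS} for grids. As noted there, $Q$ can be immersed in a large grid.

\begin{proposition}[\cite{CGGGLS}]\label{prop:apaths}
Let $U$ be a vertex set in a graph with a signature. Call a path a $U$-path if its ends are distinct vertices of $U$ and it has no other vertex in $U$. Either there are $\mu$ vertex-disjoint odd $U$-paths, or some set of at most $2\mu-2$ vertices meets all odd $U$-paths.
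\end{proposition}

The following lemma is an analog, for closed trails, of the odd clique minor dichotomy of Geelen et al.~\cite{GGRSV}.

\begin{lemma}\label{lem:hit}
For every $\mu\ge1$ there is $c$, and for every $q$ there is then $N$, such that the following holds. Let $F$ be a $4$-edge-connected, $4$-regular, $(q,c)$-unbreakable multigraph with a signature $\gamma$. Suppose that every touching family with more than $2\mu$ members has fewer than $\mu$ unbalanced members. Then some set of at most $N$ edges meets all odd cycles.
\end{lemma}

\begin{proof}
Put $\kappa=4\mu+1$ and $l=12\mu\kappa+3\mu$. Let $Q$ be the $4$-regular graph whose vertices are the $2$-element subsets of $[l]$, and which consists, for each $i\in[l]$, of a cycle through the subsets containing $i$. Take $h\ge10\mu$ for $Q$ from Proposition~\ref{prop:imm}, and $\eta$ for $h$ from Proposition~\ref{prop:wall}. Put $c=4\eta$ and $N=6(q+\eta)$. We may assume $|V(F)|>3(q+\eta)$, since otherwise we can take all edges.

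\emph{Step 1: a touching family.} By unbreakability, every separation of order less than $\eta$ has a side with at most $q+\eta$ vertices. Three such sides cannot cover $F$, so they are the small sides of a tangle of order $\eta$. Take the wall given by Proposition~\ref{prop:wall}. It has the following property:
\begin{equation}\label{eq:diag}
\text{if $|X|\le q$ and $d(X)<10\mu$, then $X$ has fewer than $10\mu$ diagonal vertices.}
\end{equation}
Indeed, $X$ together with its neighbors is the small side of a separation of order less than $h$. So no row lies inside $X$, and every row meeting $X$ uses an edge leaving $X$.

By Proposition~\ref{prop:imm}, the images of the $l$ cycles of $Q$ form a touching family. Every two members share a diagonal vertex, and these vertices are distinct for distinct pairs.

\emph{Step 2: a balanced subfamily.} Take a maximal collection of disjoint subfamilies, each having at most three members and an unbalanced union. There are fewer than $\mu$ of them, since otherwise merging $\mu$ of them into single members contradicts the assumption. Discard their members, and keep $12\mu\kappa$ of the others. The union of any three kept members is balanced.

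Fix a kept member $B_1$ and a vertex $o$ of it. For each kept $B_i$, the graph $B_1\cup B_i$ is connected and balanced. So it has a unique potential $\phi_i$ with $\phi_i(o)=0$ and $\gamma(uv)=\phi_i(u)+\phi_i(v)$ on its edges. Any two potentials $\phi_i,\phi_j$ agree where both are defined, as they are restrictions of the potential of $B_1\cup B_i\cup B_j$. So we can add a cut to $\gamma$ to make it zero on all edges of kept members. This changes the parity of no Eulerian subgraph.

\emph{Step 3: ears.} Divide the kept members into $12\mu$ \emph{groups} of size $\kappa$. An \emph{ear} of a group $\I$ is an odd trail that is edge-disjoint from all members of $\I$, together with two distinct \emph{end-members} of $\I$ containing its first and last vertex, respectively.

There are no $\mu$ edge-disjoint ears of $\I$ with $2\mu$ distinct end-members. Suppose there were, so that $2\mu+1$ members of $\I$ remain unused. For an ear with end-members $B$ and $B'$, the closed trail $B\cup B'$ splits into two trails between the ends of the ear, one of them possibly trivial. One of the two touches more than $\mu$ unused members, and with the ear it forms an odd closed trail. Add the $\mu$ closed trails so obtained to distinct unused members that they touch. The unused members now form a touching family of size $2\mu+1$ with $\mu$ unbalanced members, a contradiction.

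We apply Proposition~\ref{prop:apaths} to an auxiliary graph. Its nodes are the members of $\I$, which form the set $U$, and the two half-edges of every edge $e$ of $F$ that lies in no member of $\I$. The two halves of $e$ are joined by an edge of sign $\gamma(e)$. A half-edge at $v$ is joined, by edges of sign zero, to the other half-edges at $v$ and to the members of $\I$ containing $v$. Every ear gives an odd $U$-path, and disjoint odd $U$-paths give edge-disjoint ears with distinct end-members. We obtain a subfamily $\mathcal{J}_\I\subseteq\I$ and an edge set $T_\I$, both of size at most $2\mu-2$, such that $T_\I$ avoids the members of $\I$ and
\begin{equation}\label{eq:ears}
\text{every ear of $\I$ with both end-members outside $\mathcal{J}_\I$ meets $T_\I$.}
\end{equation}

Draw an arc from $\I$ to $\I'$ if $T_\I$ contains an edge of a member of $\I'$. All out-degrees are less than $2\mu$, so the underlying graph is $4\mu$-colorable. Hence there are three groups with no arcs among them. Let $T^*$ be the union of their sets $T_\I$, and let $R$ be the union of their members. Then $|T^*|<6\mu$, and $R$ is a closed trail in $F-T^*$. Let $K$ be the $2$-edge-connected component of $F-T^*$ that contains $R$.

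\emph{Step 4: $K$ is balanced.} Suppose that $K$ contains an odd cycle $O$. Then $K$ contains an odd trail $P$ that is edge-disjoint from $R$ and has both ends in $V(R)$. If $O$ meets $V(R)$, cut $O$ at these vertices and take an odd piece. Otherwise take two edge-disjoint paths from $V(O)$ to $V(R)$ in $K$, with no inner vertices in these sets. Their ends divide $O$ into two arcs of different parity, one possibly trivial, and one arc completes the paths to an odd trail.

Let $B$ and $B'$ be members of the three groups that contain the ends of $P$; they may coincide. One of the three groups, say $\I$, contains neither. Choose two members in $\I\setminus\mathcal{J}_\I$, and in each a vertex shared with $B$. The graph $B\cup B'$ is $2$-edge-connected. By Menger's theorem, it has two edge-disjoint paths, possibly trivial, linking the two ends of $P$ to the two chosen vertices. These paths extend $P$ to an ear of $\I$ that avoids $T^*$, contrary to~\eqref{eq:ears}.

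\emph{Step 5: $K$ is almost all of $F$.} Every edge leaving $V(K)$ belongs to $T^*$ or is a bridge of $F-T^*$. The parts of $F-T^*$ behind these bridges are disjoint. By $4$-edge-connectivity, at least three edges of $T^*$ leave each part. So there are at most $2|T^*|/3$ such bridges, and $d(V(K))<10\mu$.

The graph $R$ contains at least $\binom{3\kappa}{2}\ge10\mu$ diagonal vertices, so $|V(K)|>q$ by~\eqref{eq:diag}. By unbreakability, at most $q$ vertices lie outside $K$. Thus at most $4q+6\mu\le N$ edges lie outside $K$, and by Step~4 they meet all odd cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Take $c$ and $N$ from Lemma~\ref{lem:hit} with $\mu=4m$. Let $\xi$ be a row of $M$, and let $\gamma$ be the signature of Lemma~\ref{lem:fewodd}. By Lemmas~\ref{lem:fewunb} and~\ref{lem:hit}, a set $T_0$ of at most $N$ edges meets all odd cycles. So $\gamma$ vanishes on the kernel of the linear map $z\mapsto z\cap T_0$ on $Z(F)$. Hence there is $T\subseteq T_0$ with $\gamma(z)=|z\cap T|\bmod2$ for all $z\in Z(F)$. In particular, $\xi_v=\gamma(z_v)=|z_v\cap T|\bmod2$.
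\end{proof}

\paragraph{The algorithm.}
A theorem of Lokshtanov, Ramanujan, Saurabh and Zehavi lets us assume unbreakability. A \emph{structure} here is a graph with a fixed number of distinguished vertex sets. It is \emph{$(q,c)$-vertex-unbreakable} if every separation $(X,Y)$ of order at most $c$ has $|X\setminus Y|\le q$ or $|Y\setminus X|\le q$.

\begin{proposition}[{\cite[Theorem~1]{LRSZ}}]\label{prop:lrsz}
For every \CMSO{} sentence $\psi$ and every $c$ there is $q$ with the following property. If $\psi$ can be decided on $(q,c)$-vertex-unbreakable structures in time $\bigO(n^d)$ for some $d>4$, then it can be decided on all structures in time $\bigO(n^d)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
By Lemma~\ref{lem:comp} and Observation~\ref{obs:plus}, it suffices to solve \Comp{} when $H$ is a connected circle graph with $n\ge2$ vertices. Compute a diagram of $H$. Encode the instance by a structure consisting of a cycle on the $2n$ positions, the vertices of $V=V(H)$, each joined to its two positions, and sets that mark $V$, $p$ and $L$.

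Vertices $u,v$ are adjacent in $H$ if and only if removing the positions of $u$ from the cycle separates the positions of $v$. A labeling is a tuple of $|\Lambda|$ vertex sets. So there is a \CMSO{} sentence $\psi$ stating that the structure is such an encoding, that its graph $H$ is connected, and that the instance has a solution. Put $r=|\Theta|$. Take $c$ for $r$ from Theorem~\ref{thm:rigid}, then $q$ for $\psi$ and $c$ from Proposition~\ref{prop:lrsz}, and then $N$ from Theorem~\ref{thm:rigid}. It remains to decide $\psi$ in polynomial time on $(q,c)$-vertex-unbreakable structures.

Reject the structure unless it encodes an instance with $H$ connected. The tour graph is then $(q,c)$-unbreakable. Indeed, let $d(X)\le c$. The set consisting of $X$ and its positions has at most $c$ neighbors in the structure, all of them positions, and they separate $X$ from $V\setminus X$.

Let $\mathcal{R}$ be the set of all vectors $(|z_v\cap T|\bmod2)_{v\in V}$ with $|T|\le N$. It has size $\bigO(n^N)$. Try every set $\Theta'\subseteq\Theta$ and every choice of vectors $\xi^\theta\in\mathcal{R}$ for $\theta\in\Theta'$. For each vertex $v$, pick any type $t'(v)\in\Theta'\cap(\{p(v)\}\times L(v))$ such that
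\[
b(t'(v),\theta)=\xi^\theta_v\qquad\text{for all }\theta\in\Theta'.
\]
If this is possible for all $v$, test whether the resulting labeling is a solution. Accept if some test succeeds. This takes polynomial time.

Suppose that a solution exists, and let $t(v)$ be the type of $v$ under it. The matrix $M(u,v)=b(t(u),t(v))$ is symmetric and has at most $r$ distinct rows. It turns $H$ into a member of $\G$, which is a circle graph. By Theorem~\ref{thm:rigid}, its rows lie in $\mathcal{R}$. So in some iteration $\Theta'$ is the set of types that occur, and $\xi^\theta_v=b(t(v),\theta)$. In that iteration every vertex has an admissible type. Moreover, $t'(v)$ and $t(v)$ have the same $b$-values against all of $\Theta'$, so
\[
b(t'(u),t'(v))=b(t(u),t'(v))=b(t(u),t(v))\qquad\text{for all }u,v .
\]
The tested labeling therefore produces the same graph as the solution, and we accept.
\end{proof}

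\section{Hardness of partial complementation to graphs excluding a topological minor}\label{sec:hard}

Lemma~\ref{lem:rare} only needs that large complete bipartite graphs are excluded, but Lemma~\ref{lem:closed} needs edge contractions. We show that they cannot be avoided. The classes below are degenerate and recognizable in polynomial time~\cite{GM13}, so $\G^{(1)}$ is recognizable in polynomial time by~\cite{FGST}.

\begin{theorem}\label{thm:hard}
Let $t\ge10$, and let $\G$ be the class of graphs that contain no subdivision of $K_{t,t}$. Then recognizing $\G^{(2)}$ is NP-complete.
\end{theorem}

We reduce from an auxiliary problem. Its Boolean variables have \emph{colors} in $\{1,2,3\}$, and each variable occurs in at most three constraints. There are two kinds of constraints. A \emph{triple} has one variable of each color and requires exactly one of them to be true. A \emph{pair} has two variables of the same color and requires both to be false.

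\begin{lemma}\label{lem:sat}
Deciding whether such an instance is satisfiable is NP-hard.
\end{lemma}

\begin{proof}
We reduce from \textsc{1-in-3-Sat} with three distinct unnegated variables in each clause~\cite{Schaefer}. Replace a variable with $s$ occurrences by $v_1,\dots,v_{6s}$, where $v_i$ has color $i$ modulo $3$. Put each $v_i,v_{i+1}$ in a triple with a new variable of the third color, and put that variable in a pair with another new variable. This forces $v_i\ne v_{i+1}$. So the copies with odd index have equal values, and $s$ of them have each color. Replace every clause by a triple of such copies, using each copy at most once.
\end{proof}

Let $D=\{d_1,d_2,d_3\}$. To a variable of color $i$ assign the set $\{d_i\}$ if it is false, and the set $D\setminus\{d_i\}$ if it is true. For a constraint $x$, put $j(x)=2$ if $x$ is a triple and $j(x)=1$ if it is a pair. Checking the cases gives the following.

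\begin{observation}\label{obs:sdr}
If $x$ is satisfied, then the union of the sets of its variables has $j(x)$ elements. If $x$ is violated, then these $j(x)+1$ sets have distinct representatives.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in NP is clear. For a constraint $x$, let $\nu(x)\le6$ be the number of other constraints that share a variable with $x$. We build a graph $G$ as follows.
\begin{enumerate}
\item Create $t+7$ \emph{hubs}: the elements of $D$, and $a_1,\dots,a_7$, and $b_1,\dots,b_{t-3}$.
\item Create $t\binom{t+7}{t}$ disjoint \emph{copies} of the instance. In each copy, a variable of color $i$ is a vertex adjacent to $d_i$. A constraint $x$ is a vertex adjacent to its variables, to the $\nu(x)$ constraints sharing a variable with it, to the first $t-2-\nu(x)-j(x)$ of the hubs $b_i$, and to a new vertex $y_x$. The vertex $y_x$ is also adjacent to $a_1,\dots,a_7$.
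\item For $i=1,2,3$, create a set $U_i$ of $t-1$ vertices and a set $W_i$ of $6t$ vertices. Join every vertex of $W_i$ to every vertex of $U_i\cup D$.
\end{enumerate}

Suppose that the instance is satisfiable. Let $X$ consist of $W_1\cup W_2\cup W_3$ and the true variables of all copies, and put $G'=G\oplus X\oplus(X\cup D)$. This changes only the pairs inside $D$ and the pairs between $X$ and $D$. Each $U_i\cup W_i$ becomes a component with only $t-1$ vertices of degree at least $t$. So the branch vertices of a subdivision of $K_{t,t}$ in $G'$ can only be hubs and constraints.

By Observation~\ref{obs:sdr}, the set formed by a constraint $x$ and its variables has
\[
\nu(x)+\big(t-2-\nu(x)-j(x)\big)+1+j(x)=t-1
\]
neighbors outside it in $G'$, and it contains no branch vertex other than possibly $x$. Hence $x$ is not a branch vertex. There are fewer than $2t$ hubs, so $G'\in\G$.

Conversely, let $G'=G\oplus S_1\oplus S_2\in\G$. Put $X=S_1\cap S_2$ and $D'=S_1\triangle S_2$. A vertex outside $S_1\cup S_2$ keeps its neighborhood, and a vertex $v\in X$ has neighborhood $N_G(v)\triangle D'$ in $G'$.

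We first show that $D'=D$. The parts of $W_i$ in $S_1\setminus S_2$ and in $S_2\setminus S_1$ are cliques of $G'$, so each has fewer than $2t$ vertices. Fewer than $t$ vertices of $W_i$ lie outside $S_1\cup S_2$, as they remain adjacent to all of $U_i\cup D$. So at least $t$ vertices of $W_i$ lie in $X$. Their common neighborhood $(U_i\cup D)\triangle D'$ must have at most $t-1$ elements, which means
\[
|D'\cap D|+2|D'\cap U_i|-|D'\setminus D|\ge3 .
\]
Summing over $i$ gives $3|D'\cap D|-|D'\setminus D|\ge9$, and so $D'=D$.

Thus $G'$ agrees with $G$ outside $D$. In each copy, declare the variables in $X$ true. The neighborhood of a variable in $D$ is then the set assigned to it. If the instance is unsatisfiable, each copy has a violated constraint $x$. We find the following paths from $x$ to distinct hubs:
\begin{itemize}
\item $j(x)+1$ paths through its variables to $D$, by Observation~\ref{obs:sdr};
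\item $\nu(x)+1$ paths to hubs $a_i$, one through $y_x$ and one through $x'$ and $y_{x'}$ for each neighboring constraint $x'$;
\item $t-2-\nu(x)-j(x)$ single edges to hubs $b_i$.
\end{itemize}
These $t$ paths share only $x$, and their inner vertices lie in the copy. Some $t$ copies reach the same set of $t$ hubs. This gives a subdivision of $K_{t,t}$ in $G'$, a contradiction. So the instance is satisfiable, and Lemma~\ref{lem:sat} completes the proof.
\end{proof}

\section{Conclusion and open problems}

Any bounded number of partial complementations and Seidel switches can be handled for all minor-closed classes and for circle graphs, while two complementations are hard when only a topological minor is excluded. The following questions remain.
\begin{itemize}
\item Can the function $f$ in Theorem~\ref{thm:minor} be made explicit? It would suffice to bound the size of the minimal non-members of the classes $\mathcal{Y}_J$.
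\item Is the recognition of $\G^{(k)}$ fixed-parameter tractable in $k$ for circle graphs?
\item Is $\G^{(k)}$ recognizable in polynomial time for every $k$ and every vertex-minor-closed class $\G$?
\end{itemize}

\appendix
\section{Appendix}

\paragraph*{Disjoint-paths logic.}
\FOdp{} extends first-order logic on graphs with unary predicates by atoms $\mathbf{dp}(x_1,y_1,\dots,x_k,y_k)$. Such an atom states that there are pairwise vertex-disjoint paths joining $x_i$ to $y_i$ for $i\in[k]$. We allow one-vertex paths. The conventions of~\cite{GST,SSSTV} differ slightly, in that the paths must have length at least two or need only be internally disjoint. Our version reduces to either one: attach two marked leaves $v',v''$ to every vertex $v$, and ask for paths from $x_i'$ to $y_i''$. This creates no $K_h$ minor for $h\ge3$.

\paragraph*{Counting monadic second-order logic.}
\CMSO{} allows quantification over vertices, edges, and sets of these, and has atoms that test the size of a set modulo a fixed integer. Its fragment $\CMSO_1$ quantifies only over vertices and vertex sets.

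\paragraph*{Tangles.}
A \emph{separation} of a graph is a pair of edge-disjoint subgraphs whose union is the graph. Its \emph{order} is the number of vertices they share. A \emph{tangle of order $\eta$} designates one side of each separation of order less than $\eta$ as \emph{small}, in such a way that no three small sides cover the graph and no small side contains all vertices.

\end{document}
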